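\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ev}{\varepsilon}
\newcommand{\pb}{\overline{\pi}}
\newcommand{\Sch}{\mathfrak{S}}

\title[Dimensions of Demazure atoms]{A positive dimension formula for type A Demazure atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an analogue of the Weyl dimension formula for Demazure atoms and Demazure characters of type A. It is a sum, over chains in the Bruhat order, of products of positive linear forms. It shows that the number of semi-skyline augmented fillings with distinct column heights is a polynomial with nonnegative coefficients in the excess gaps between the heights. This proves the positivity conjecture of Alexandersson and Alhajjar for every permutation after a shift of the weight by $\rho$. We show that the shift cannot be omitted for atoms, and we remove it for three families of key polynomials. The unshifted conjecture is not settled in general.
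\end{abstract}

\maketitle

\section{Introduction}

Lascoux and Sch\"utzenberger \cite{LS90} split the Schur polynomial $s_\lambda$ into the Demazure atoms $\mathfrak U(w,\lambda)$ by sorting tableaux according to their right keys. The Demazure character $\kappa_{w(\lambda)}$ is the sum of the atoms indexed by the permutations $v\le w$. Mason \cite{M09} proved that atoms are generating functions of semi-skyline augmented fillings, and that Demazure characters are generating functions of such fillings with a permuted basement. We ask how many fillings there are. For $w\in S_n$ and a partition $\lambda=(\lambda_1,\dots,\lambda_n)$, set
$$a_w(\lambda)=\mathfrak U(w,\lambda)(1,\dots,1),\qquad d_w(\lambda)=\kappa_{w(\lambda)}(1,\dots,1).$$
Thus $d_w(\lambda)$ is the dimension of a Demazure module.

Both numbers are polynomials in the \emph{gaps} $g_i=\lambda_i-\lambda_{i+1}$. Call a polynomial in the gaps \emph{positive} if all of its coefficients are nonnegative. For the longest permutation $w_0$, Weyl's product formula shows that $d_{w_0}(\lambda)$ is positive. Alexandersson and Alhajjar \cite{AA19} conjectured that $d_w(N\lambda)$ always has nonnegative coefficients as a polynomial in $N$. The multivariate form of their conjecture asks that $d_w(\lambda)$ be positive.

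Let $\rho=(n-1,\dots,1,0)$. Every weak composition with $n$ distinct parts equals $w(\lambda+\rho)$ for a unique permutation $w$ and partition $\lambda$. Our main result counts the fillings of these shapes. The nonnegative integers $h$ and $m(w,v)$ in it are defined combinatorially in Section 3.

\begin{theorem}\label{main}
For every $w\in S_n$ and every partition $\lambda$,
$$a_w(\lambda+\rho)=\sum_{v\le w}\frac{m(w,v)}{\ell(v)!}\sum_{C}\ \prod_{(a,b,h)\in C}(\lambda_a-\lambda_b+2h+1),$$
where $C$ runs over the saturated Bruhat chains from the identity to $v$, and $(a,b,h)$ runs over the labels of the steps of $C$. In particular, $a_w(\lambda+\rho)$ and $d_w(\lambda+\rho)$ are positive.
\end{theorem}

The theorem extends to the adjoint Hilbert polynomial of every subvariety of the flag variety with rational singularities (Corollary \ref{geom}). The shift by $\rho$ cannot be omitted for atoms, since $a_{543261}(\lambda)$ has a negative coefficient (Proposition \ref{neg}). For Demazure characters we can omit it in the following cases.

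\begin{theorem}\label{unshifted}
The polynomial $d_w(\lambda)$ is positive if $w$ avoids $231$, if $w$ avoids $312$, or if $w$ is a product of distinct simple transpositions.
\end{theorem}

These results fall short of the full conjecture. We do not know whether $d_w(\lambda)$ is positive for every $w$.

The leading term of Theorem \ref{main} is the Chevalley formula for the degree of a Schubert variety, studied by Postnikov and Stanley \cite{PS09}. They also give determinantal formulas in the $312$-avoiding case. The weights $2h+1$ are the code weights of Gaetz and Gao \cite{GG20}, and Lemma \ref{derivation} is a form of their rule for a differential operator on Schubert polynomials. The idea of deriving chain formulas from such operators is due to Hamaker, Pechenik, Speyer and Weigandt \cite{HPSW}, who used it to prove Macdonald's reduced word identity \cite{Mac91}.

Earlier positivity results known to us concern a single order polytope or marked order polytope. They are due to Fomin and Kirillov \cite{FK97} for Young diagrams, to Ferroni, Morales and Panova \cite{FMP} for skew shapes, and to Jochemko and Menon \cite{JM} for marked skew shapes. The two pattern-avoiding cases of Theorem \ref{unshifted} are of that kind, so for them we claim only the formula \eqref{eq231}. A general Demazure character is described in the Gelfand--Tsetlin polytope by a union of faces rather than by one face. Theorem \ref{main} places no restriction on $w$.

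\section{Demazure characters}

\subsection{The Demazure operators}
On $\mathbb Q[x_1,\dots,x_n]$ define
$$\partial_i=\frac{1-s_i}{x_i-x_{i+1}},\qquad \pi_i=\partial_i x_i,\qquad \pb_i=\pi_i-1=x_{i+1}\partial_i .$$
A polynomial inside a product of operators stands for multiplication by that polynomial. Each of the three families satisfies the braid relations, so a reduced word for $w$ defines operators $\partial_w$, $\pi_w$ and $\pb_w$. A product of the $\partial_i$ along a word that is not reduced is zero. We use the standard identities \cite{LS90,Mac91}
\begin{equation}\label{standard}
\kappa_{w(\lambda)}=\pi_wx^\lambda,\qquad \mathfrak U(w,\lambda)=\pb_wx^\lambda,\qquad \pi_w=\sum_{v\le w}\pb_v,\qquad \pi_{w_0}=\partial_{w_0}x^\rho .
\end{equation}
We take the second identity as the definition of $\mathfrak U(w,\lambda)$ for all $w$. When $\lambda$ has distinct parts, $\mathfrak U(w,\lambda)$ is the generating function of the semi-skyline augmented fillings of shape $w(\lambda)$ \cite{M09}.

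Let $\ev$ denote evaluation at $x_1=\dots=x_n=1$. Then $a_w(\lambda)=\ev\,\pb_wx^\lambda$ and $d_w(\lambda)=\ev\,\pi_wx^\lambda$.

\subsection{Expansion at the identity}
Put $u_i=x_i-1$. Then $\partial_i$ is also the divided difference in the variables $u$, and $\ev$ takes the constant term in $u$. For $\nu\in\mathbb Q^n$, write $p_\nu=\sum_i\nu_iu_i$. The Leibniz rule gives
\begin{equation}\label{leibniz}
\partial_i\,p_\nu=p_{s_i\nu}\,\partial_i+(\nu_i-\nu_{i+1}).
\end{equation}
We need the derivations
$$E=\sum_iu_i\frac{\partial}{\partial u_i},\qquad D=\sum_iu_i^2\frac{\partial}{\partial u_i},\qquad \Theta=E+D .$$
Both $E$ and $D$ commute with $s_i$, and $D(u_i-u_{i+1})=(u_i+u_{i+1})(u_i-u_{i+1})$. Therefore
\begin{equation}\label{comm}
\partial_iE=E\partial_i+\partial_i,\qquad \partial_iD=D\partial_i+\partial_i\,(u_i+u_{i+1}).
\end{equation}
Moreover $\ev E=\ev D=\ev\,p_\nu=0$. Since $\Theta(x_i)=u_ix_i$, we have
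\begin{equation}\label{eigen}
\Theta x^\mu=p_\mu x^\mu\qquad(\mu\in\mathbb N^n).
\end{equation}

\subsection{Schubert polynomials}
Let $H$ be the quotient of $\mathbb Q[u]$ by the ideal generated by the symmetric polynomials in $u$ without constant term. The operators $\partial_i$ and $\pb_i$ and the functional $\ev$ descend to $H$. The Schubert polynomials $\Sch_v(u)$, $v\in S_n$, form a basis of $H$ \cite{Mac91}. They satisfy
\begin{equation}\label{schub}
\partial_c\Sch_v=\begin{cases}\Sch_{vc^{-1}}&\text{if }\ell(vc^{-1})=\ell(v)-\ell(c),\\ 0&\text{otherwise,}\end{cases}
\end{equation}
and $\ev\,\Sch_v$ is $1$ for the identity $v=e$ and $0$ otherwise.

\section{Combinatorial description of the terms}

Let $t_{ab}$ be the transposition of $a<b$. A permutation $w$ covers $wt_{ab}$ in the Bruhat order precisely when $w(a)>w(b)$ and each $c$ with $a<c<b$ is either \emph{high}, meaning $w(c)>w(a)$, or \emph{low}, meaning $w(c)<w(b)$. Let $h$ and $l$ be the numbers of high and low positions, so that $h+l=b-a-1$. The \emph{label} of the cover is $(a,b,h)$.

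Write $v\xrightarrow{k}v'$ if $v'=vt_{a_1b_1}\cdots t_{a_jb_j}$ for some $j\ge0$, where each transposition raises the length by one, $a_i\le k<b_i\le n$ for all $i$, and the $a_i$ are distinct. The Pieri rule for elementary symmetric polynomials \cite{S96}, summed over all degrees, states that in $H$
\begin{equation}\label{pieri}
x_1\cdots x_k\,\Sch_v=\sum_{j\ge0}e_j(u_1,\dots,u_k)\,\Sch_v=\sum_{v\xrightarrow{k}v'}\Sch_{v'}.
\end{equation}

Every $w\in S_n$ has a unique reduced factorization
$$w=c_{n-1}\cdots c_2c_1,\qquad c_r=s_rs_{r+1}\cdots s_{k_r-1},\qquad r\le k_r\le n,$$
where $c_r=e$ if $k_r=r$. Indeed $k_1=w^{-1}(1)$, and $wc_1^{-1}$ fixes $1$. Define $m(w,v)$ to be the number of sequences $v=v_0,v_1,\dots,v_{n-1}=e$ in $S_n$ such that, for each $r$,
$$\ell(v_{r-1}c_r^{-1})=\ell(v_{r-1})-\ell(c_r)\qquad\text{and}\qquad v_{r-1}c_r^{-1}\xrightarrow{k_r}v_r .$$

For example, let $w=312=s_2s_1$. Then $m(w,v)=1$ for $v=213$ and $v=312$, and $m(w,v)=0$ otherwise. The two chains ending at $312$ have labels $(2,3,0),(1,2,0)$ and $(1,2,0),(1,3,0)$. Theorem \ref{main} reads
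$$a_{312}(\lambda+\rho)=(g_1+1)+\tfrac12\big[(g_2+1)(g_1+1)+(g_1+1)(g_1+g_2+1)\big].$$
At $\lambda=0$ this counts the two terms of $\mathfrak U(312,\rho)=x_1x_2x_3+x_1x_3^2$.

\section{Proof of Theorem \ref{main}}

\subsection{Three lemmas}
Fix a reduced word $w=s_{i_1}\cdots s_{i_\ell}$ and draw its wiring diagram. Name each wire by its position at the right end, so that wire $a$ has position $w(a)$ at the left end. Letter $j$ crosses two wires $a_j<b_j$. Just to the right of that letter they occupy positions $i_j$ and $i_j+1$ respectively. Two wires cross at most once.

Deleting letter $j$ gives a word for $wt_{a_jb_j}$, and each permutation covered by $w$ arises from exactly one such deletion. Let $\partial^{(j)}$ be the product of the divided differences along the shortened word. It equals $\partial_{wt_{a_jb_j}}$ if $w$ covers $wt_{a_jb_j}$, and it is zero otherwise.

\begin{lemma}\label{insert}
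Insert a linear form $p$ in the $u_i$ immediately to the right of letter $k$. For a wire $c$, let $p[c]$ be the coefficient in $p$ of $u_i$, where $i$ is the position of $c$ at that place. Then
$$\ev\,\partial_{i_1}\cdots\partial_{i_k}\,p\;\partial_{i_{k+1}}\cdots\partial_{i_\ell}=\sum_{j\le k}\big(p[a_j]-p[b_j]\big)\,\ev\,\partial^{(j)} .$$
\end{lemma}

\begin{proof}
Move $p$ to the left using \eqref{leibniz}. Its coefficients travel along the wires, and passing letter $j$ produces the $j$th term. The form that reaches the left end is killed by $\ev$.
\end{proof}

\begin{lemma}\label{derivation}
We have $\ev\,\partial_wD=\sum(l-h)\,\ev\,\partial_{wt_{ab}}$, where the sum is over the permutations $wt_{ab}$ covered by $w$.
\end{lemma}

\begin{proof}
Move $D$ to the left using \eqref{comm}. Since $\ev D=0$, we obtain one term for each letter $k$, in which $u_{i_k}+u_{i_k+1}$ is inserted to the right of that letter. This form has $p[c]=1$ for the two wires crossing at letter $k$, and $p[c]=0$ for all other wires.

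Suppose that letter $j$ corresponds to a cover, and put $a=a_j$ and $b=b_j$. By Lemma \ref{insert}, the coefficient of $\ev\,\partial^{(j)}$ is the number of crossings of wire $a$ to the right of letter $j$, minus the corresponding number for wire $b$.

Wires $a$ and $b$ are adjacent at letter $j$. So a wire $c$ with $c<a$ or $c>b$ crosses both of them or neither of them to the right of letter $j$, and contributes $0$. A wire $c$ with $a<c<b$ crosses exactly one of them there. If it crosses $a$, then $w(c)<w(a)$, so $c$ is low. If it crosses $b$, then $w(c)>w(b)$, so $c$ is high. The coefficient is therefore $l-h$.
\end{proof}

\begin{lemma}\label{expand}
We have $\ev\,\pb_w=\sum_{v\le w}m(w,v)\,\ev\,\partial_v$.
\end{lemma}

\begin{proof}
Since $\pb_i=x_{i+1}\partial_i$, the Leibniz rule writes $\pb_w$ as $\sum_{v\le w}f_v\partial_v$ with polynomial coefficients $f_v$. Hence $\ev\,\pb_w=\sum_{v\le w}\ev(f_v)\,\ev\,\partial_v$. By \eqref{schub}, $\ev(f_v)=\ev\,\pb_w\Sch_v$. It remains to compute this number.

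The variable $x_{j+1}$ commutes with $\partial_i$ for $i<j$, so
$$\pb_{c_r}=x_{r+1}x_{r+2}\cdots x_{k_r}\,\partial_{c_r}.$$
The monomial $x_1\cdots x_r$ commutes with $\pb_{c_{r'}}$ for all $r'>r$, and $\ev$ sends it to $1$. We may therefore insert it to the left of $\pb_{c_r}$ without changing $\ev\,\pb_w$. Doing so for every $r$ gives
\begin{equation}\label{runs}
\ev\,\pb_w=\ev\,(x_1\cdots x_{k_{n-1}}\partial_{c_{n-1}})\cdots(x_1\cdots x_{k_2}\partial_{c_2})(x_1\cdots x_{k_1}\partial_{c_1}).
\end{equation}
Apply this to $\Sch_v$, using \eqref{schub} and \eqref{pieri} alternately. The result counts the sequences that define $m(w,v)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
For $\mu\in\mathbb N^n$, put $P_v(\mu)=\ev\,\partial_vx^\mu$. Then $P_e=1$. The operator $\partial_v$ lowers the degree in $u$ by $\ell(v)$, so $\ev\,\partial_vE=\ell(v)\,\ev\,\partial_v$. By \eqref{eigen}, $Ex^\mu=(p_\mu-D)x^\mu$.

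Apply $\ev\,\partial_v$ to this identity. Use Lemma \ref{insert} with $k=\ell(v)$ for the term $p_\mu$, and Lemma \ref{derivation} for the term $D$. This gives
$$\ell(v)\,P_v(\mu)=\sum_{vt_{ab}\lessdot v}(\mu_a-\mu_b+h-l)\,P_{vt_{ab}}(\mu).$$
Now take $\mu=\lambda+\rho$. Since $\rho_a-\rho_b=b-a=h+l+1$, the coefficient becomes $\lambda_a-\lambda_b+2h+1$. Iterating the recursion gives
\begin{equation}\label{chains}
P_v(\lambda+\rho)=\frac1{\ell(v)!}\sum_C\ \prod_{(a,b,h)\in C}(\lambda_a-\lambda_b+2h+1).
\end{equation}
Together with Lemma \ref{expand}, this is the stated formula.

Each factor equals $g_a+\dots+g_{b-1}+2h+1$, so $a_w(\lambda+\rho)$ is positive. By \eqref{standard}, $d_w=\sum_{v\le w}a_v$, so $d_w(\lambda+\rho)$ is positive as well.
\end{proof}

\section{Consequences and limits of the formula}

Let $X$ be the variety of complete flags in $\mathbb C^n$. Let $X_w\subseteq X$ be the Schubert variety of dimension $\ell(w)$, with boundary $\partial X_w$. Let $L_\lambda$ be the line bundle on $X$ for which $\chi(X_w,L_\lambda)=d_w(\lambda)$.

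\begin{cor}\label{geom}
Let $Y\subseteq X$ be a closed subvariety with rational singularities and dualizing sheaf $\omega_Y$. Then $\chi(Y,\omega_Y\otimes L_{\lambda+2\rho})$ is positive.
\end{cor}

\begin{proof}
We use three facts about the Grothendieck group of $X$, all found in \cite{B05}:
\begin{itemize}
\item $[\mathcal O_{X_w}]=\sum_{v\le w}[\mathcal O_{X_v}(-\partial X_v)]$;
\item $\omega_{X_w}\cong\mathcal O_{X_w}(-\partial X_w)\otimes L_{-\rho}$;
\item by Brion's positivity theorem, $[\omega_Y]=\sum_wc_w[\omega_{X_w}]$ with integers $c_w\ge0$.
\end{itemize}
The first fact and \eqref{standard} give $\chi(X_w,L_\lambda(-\partial X_w))=a_w(\lambda)$. By the other two, the polynomial in question equals $\sum_wc_w\,a_w(\lambda+\rho)$. Now apply Theorem \ref{main}.
\end{proof}

The next example shows that the shift in Theorem \ref{main} cannot be dropped for atoms. It also shows that $2\rho$ cannot be replaced by $\rho$ in Corollary \ref{geom}.

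\begin{proposition}\label{neg}
For $w=543261$, the coefficient of $g_1^3g_2^2g_3g_5$ in $a_w(\lambda)$ is $-1/8640$.
\end{proposition}

\begin{proof}
Write $w=ys_5$, where $y$ is the longest element of $S_5$. For $y$, the integers $k_1,\dots,k_4$ all equal $5$, so \eqref{runs} gives $\ev\,\pb_y=\ev\,\partial_y$. Weyl's formula gives
$$\ev\,\partial_yx^\mu=\frac1{288}\prod_{i<j\le5}(\mu_i-\mu_j).$$
Also $\pb_5x^\lambda=\sum_{k=1}^{g_5}x^\lambda(x_6/x_5)^k$. Setting $g_4=0$, we obtain
$$a_w(\lambda)=\frac1{288}\prod_{i<j\le4}(\lambda_i-\lambda_j)\sum_{k=1}^{g_5}k(k+g_3)(k+g_2+g_3)(k+g_1+g_2+g_3).$$
The product over $i<j\le 4$ is homogeneous of degree $6$ in $g_1,g_2,g_3$, and it contains $g_1^3g_2^2g_3$ with coefficient $1$. So only the term $k^4$ of the summand contributes. The coefficient of $g_5$ in $\sum_{k=1}^{g_5}k^4$ is $-1/30$, and $30\cdot288=8640$.
\end{proof}

\section{Key polynomials without the shift}

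We first treat the pattern-avoiding permutations.

\begin{proposition}\label{prop231}
If $w$ avoids $231$, then $\ev\,\pi_w=\ev\,\partial_wx^\rho$. Consequently
\begin{equation}\label{eq231}
d_w(\lambda)=\frac1{\ell(w)!}\sum_C\ \prod_{(a,b,h)\in C}(\lambda_a-\lambda_b+2h+1),
\end{equation}
where $C$ runs over the saturated chains from $e$ to $w$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $k=w^{-1}(1)$ and write $w=w'c$, where $c=s_1\cdots s_{k-1}$. Then $w'$ fixes $1$ and avoids $231$.

The entries of $w$ before position $k$ decrease. Hence there is a reduced factorization $w'=w''y$, where $y$ is the longest permutation of $\{2,\dots,k\}$. The product $yc$ is reduced and is the longest element of $S_k$.

The monomial $M=x^\rho/(x_1^{k-1}x_2^{k-2}\cdots x_{k-1})$ is symmetric in $x_1,\dots,x_k$. Apply the inductive hypothesis in the variables $x_2,\dots,x_n$. A power of $x_1$ commutes with $\partial_{w'}$ and is sent to $1$ by $\ev$, so we may insert $x_1^{n-k}$. This gives
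$$\ev\,\pi_{w'}=\ev\,\partial_{w'}\,x_2^{n-2}\cdots x_{n-1}=\ev\,\partial_{w''}\partial_y\,M\,x_2^{k-2}\cdots x_{k-1}=\ev\,\partial_{w''}M\pi_y,$$
where the last step uses the last identity of \eqref{standard}. Using that identity once more,
$$\ev\,\pi_w=\ev\,\partial_{w''}M\pi_{yc}=\ev\,\partial_{w''}M\,\partial_{yc}\,x_1^{k-1}\cdots x_{k-1}=\ev\,\partial_wx^\rho .$$
Formula \eqref{eq231} now follows from \eqref{chains}.
\end{proof}

The remaining case rests on a recursion that holds for every word. Fix indices $i_1,\dots,i_m$ and a subset $S\subseteq\{1,\dots,m\}$. Let $\Omega_j=\pi_{i_j}$ for $j\in S$ and $\Omega_j=x_{i_j}$ for $j\notin S$, and put
$$d_S(\lambda)=\ev\,\Omega_1\cdots\Omega_m\,x^\lambda .$$
Let $\mathbf e_i$ be the $i$th unit vector. Define vectors $\nu^m,\dots,\nu^0$, which depend on $S$, by $\nu^m=\lambda$ and
$$\nu^{j-1}=\begin{cases}s_{i_j}\nu^j-\mathbf e_{i_j}&\text{if }j\in S,\\ \nu^j+\mathbf e_{i_j}&\text{if }j\notin S.\end{cases}$$

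\begin{proposition}\label{word}
We have $d_\emptyset=1$ and
$$|S|\,d_S(\lambda)=\sum_{j\in S}\big(\nu^j_{i_j}-\nu^j_{i_j+1}+1\big)\,d_{S\setminus\{j\}}(\lambda).$$
\end{proposition}

\begin{proof}
From \eqref{leibniz}, \eqref{comm} and $\Theta x_i=x_i\Theta+u_ix_i$, we obtain the operator identities
$$\pi_i\,p_\nu=p_{s_i\nu}\,\pi_i+(\nu_i-\nu_{i+1})x_i,\qquad \Theta\pi_i=\pi_i\Theta+x_i-\pi_i-u_i\pi_i .$$
Therefore
\begin{align*}
(\Theta-p_{\nu+\mathbf e_i})\,x_i&=x_i\,(\Theta-p_\nu),\\
(\Theta-p_{s_i\nu-\mathbf e_i})\,\pi_i&=\pi_i\,(\Theta-p_\nu)+(\nu_i-\nu_{i+1}+1)x_i-\pi_i .
\end{align*}
Start from $\ev\,(\Theta-p_{\nu^0})\,\Omega_1\cdots\Omega_mx^\lambda=0$ and move the first factor to the right. Each $j\in S$ contributes
$$\big(\nu^j_{i_j}-\nu^j_{i_j+1}+1\big)\,d_{S\setminus\{j\}}-d_S.$$
The final term vanishes, because $(\Theta-p_\lambda)x^\lambda=0$ by \eqref{eigen}.
\end{proof}

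\begin{proof}[Proof of Theorem \ref{unshifted}]
If $w$ avoids $231$, the result follows from \eqref{eq231}.

The substitution $x_i\mapsto x_{n+1-i}^{-1}$ exchanges $\pi_i$ with $\pi_{n-i}$ and preserves $\ev$. Hence $d_w$ is obtained from $d_{w_0ww_0}$ by reversing the sequence of gaps. Conjugation by $w_0$ exchanges the patterns $312$ and $231$, so this settles the second case.

Finally, let $w=s_{i_1}\cdots s_{i_m}$ with distinct indices. Write $f\succeq f'$ if $f-f'$ is positive. We claim that for every $S$ and every $j$, with $i=i_j$,
$$\nu^j_i\succeq\lambda_i\qquad\text{and}\qquad\lambda_{i+1}+1\succeq\nu^j_{i+1}.$$
We use descending induction on $j$.

Among the letters to the right of letter $j$, only a letter $j'$ with $i_{j'}=i-1$ can alter coordinate $i$, and it does so only if $j'\in S$. In that case $\nu^j_i=\nu^{j'}_{i-1}\succeq\lambda_{i-1}\succeq\lambda_i$.

Similarly, only a letter $j'$ with $i_{j'}=i+1$ can alter coordinate $i+1$. If $j'\notin S$, then $\nu^j_{i+1}=\lambda_{i+1}+1$. If $j'\in S$, then $\nu^j_{i+1}=\nu^{j'}_{i+2}-1\preceq\lambda_{i+2}\preceq\lambda_{i+1}$. This proves the claim.

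By the claim, every coefficient in Proposition \ref{word} is positive. Induction on $|S|$ shows that every $d_S$ is positive, and $d_w=d_{\{1,\dots,m\}}$.
\end{proof}

When indices repeat, some coefficients in Proposition \ref{word} can fail to be positive, and this argument does not apply.

\begin{thebibliography}{HPSW20}

\bibitem[AA19]{AA19} P. Alexandersson and E. Alhajjar, \emph{Ehrhart positivity and Demazure characters}, in Algebraic and Geometric Combinatorics on Lattice Polytopes, World Scientific, 2019, 56--71.

\bibitem[Bri05]{B05} M. Brion, \emph{Lectures on the geometry of flag varieties}, in Topics in Cohomological Studies of Algebraic Varieties, Birkh\"auser, 2005, 33--85.

\bibitem[FMP25]{FMP} L. Ferroni, A. H. Morales and G. Panova, \emph{Skew shapes, Ehrhart positivity and beyond}, preprint, 2025.

\bibitem[FK97]{FK97} S. Fomin and A. N. Kirillov, \emph{Reduced words and plane partitions}, J. Algebraic Combin. \textbf{6} (1997), 311--319.

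\bibitem[GG20]{GG20} C. Gaetz and Y. Gao, \emph{A combinatorial duality between the weak and strong Bruhat orders}, J. Combin. Theory Ser. A \textbf{171} (2020), 105178.

\bibitem[HPSW20]{HPSW} Z. Hamaker, O. Pechenik, D. E. Speyer and A. Weigandt, \emph{Derivatives of Schubert polynomials and proof of a determinant conjecture of Stanley}, Algebr. Comb. \textbf{3} (2020), 301--307.

\bibitem[JM26]{JM} K. Jochemko and K. Menon, \emph{Ehrhart positivity for marked order polytopes}, preprint, 2026.

\bibitem[LS90]{LS90} A. Lascoux and M.-P. Sch\"utzenberger, \emph{Keys and standard bases}, in Invariant Theory and Tableaux, IMA Vol. Math. Appl. \textbf{19}, Springer, 1990, 125--144.

\bibitem[Mac91]{Mac91} I. G. Macdonald, \emph{Notes on Schubert polynomials}, LaCIM, Montr\'eal, 1991.

\bibitem[Mas09]{M09} S. Mason, \emph{An explicit construction of type A Demazure atoms}, J. Algebraic Combin. \textbf{29} (2009), 295--313.

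\bibitem[PS09]{PS09} A. Postnikov and R. P. Stanley, \emph{Chains in the Bruhat order}, J. Algebraic Combin. \textbf{29} (2009), 133--174.

\bibitem[Sot96]{S96} F. Sottile, \emph{Pieri's formula for flag manifolds and Schubert polynomials}, Ann. Inst. Fourier \textbf{46} (1996), 89--110.

\end{thebibliography}

\end{document}
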